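\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\F}{\mathbb F_3}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{QFA groups which are neither prime nor homogeneous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a group can be characterized among finitely generated groups by one first-order sentence, that is, be QFA, without being a prime model of its theory. This answers a question going back to the work of Oger, Sabbagh and Nies. In fact, every finitely generated group with solvable word problem is a retract of a QFA group with solvable word problem which is not homogeneous and whose theory has no prime model at all.

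We also prove that, in any QFA group, a generating tuple is determined up to automorphism by its type, and that such a group is prime exactly when some nonempty set definable without parameters consists of generating tuples.
\end{abstract}

\maketitle

\section{Introduction}

There are two natural senses in which first-order logic can single out a finitely generated group $G$. One may ask for a sentence whose only finitely generated model is $G$, or one may ask that $G$ be the smallest model of its complete theory. This paper is about the relation between the two.

We work in the language of groups, and formulas have no parameters unless these are displayed. Following A. Nies \cite{Nies03}, an infinite finitely generated group $G$ is \textit{quasi-finitely axiomatizable} (QFA) if it is, up to isomorphism, the only finitely generated model of some sentence. It is \textit{prime} if it embeds elementarily in all models of $Th(G)$. It is \textit{homogeneous} if any two finite tuples of $G$ with the same type lie in the same orbit of $Aut(G)$. A prime group is homogeneous.

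F. Oger and G. Sabbagh \cite{OS} proved that a finitely generated nilpotent group is QFA if and only if it is prime. The comparison was pursued by Oger \cite{Oger}, and C. Lasserre \cite{Lasserre} extended the equivalence to polycyclic-by-finite groups. The main general method for proving that a group is QFA is bi-interpretability with arithmetic, and by a theorem of A. Kh\'elif \cite{Khelif} it yields primeness too.

It is known that a prime group need not be QFA. Nies \cite{Nies07a} showed this by a cardinality argument. Explicit examples were then found by A. Ould Houcine \cite{OH}, namely the two-generated torsion-free hyperbolic groups which are not free. The converse question, whether every QFA group is prime, goes back to \cite{OS, Oger, Nies07a, Nies07b} and has to our knowledge remained open. Even homogeneity was not known to fail for a QFA group. It is a much weaker property: nonabelian free groups of finite rank have it \cite{OH, PS} without being prime. Most surface groups do not have it \cite{PS}, but they are elementarily equivalent to free groups.

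Our main result answers the question negatively, in a strong form.

\begin{thm}\label{thm1}
Every finitely generated group $R$ with solvable word problem is a retract of a finitely generated group $G$ with solvable word problem such that:

$(i)$ $G$ is QFA;

$(ii)$ $G$ is not homogeneous;

$(iii)$ $Th(G)$ has no prime model.
\end{thm}

We obtain $G$ as a member of a family of groups indexed by the sequences $c=(c_i)_{i\in\N}$ of elements of the field $\F$. First-order logic cannot see the tail of $c$, whereas finite generation depends only on this tail. We write $c+1$ for the sequence $(c_i+1)_{i\in\N}$.

\begin{thm}\label{thm2}
Let $R$ be as above. There exist a formula $\chi(\bar x)$ and countable groups $G_c$, for $c\in\F^{\N}$, each having $R$ as a retract and carrying two distinguished finite tuples $\bar p$ and $\bar q$, with the following properties.

$(1)$ $G_c$ is finitely generated if and only if $c$ is eventually constant.

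$(2)$ $(G_c,\bar p)\cong(G_{c'},\bar p)$ if and only if $c$ and $c'$ differ in finitely many places. Moreover $G_c\cong G_{c+1}$.

$(3)$ All the structures $(G_c,\bar p)$ are elementarily equivalent.

$(4)$ $G_c\models\chi(\bar q)$ for all $c$. Conversely, if $\G$ is a finitely generated group and $\G\models\chi(\bar q')$, then $(\G,\bar q')\cong(G_c,\bar q)$ for some $c$.
\end{thm}

Part of the expected implication does hold, and under a weaker hypothesis. A finitely generated group is \textit{first-order rigid} \cite{ALM} if it is the only finitely generated model of its complete theory. Clearly QFA groups are first-order rigid.

\begin{thm}\label{thm3}
Let $G$ be a first-order rigid finitely generated group.

$(1)$ If $\bar a$ generates $G$ and $\bar b$ is a tuple of $G$ with the same type, then an automorphism of $G$ sends $\bar a$ to $\bar b$. Thus every elementary embedding of $G$ in itself is onto.

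$(2)$ $G$ is prime if and only if some formula defines in $G$ a nonempty set of tuples, each of which generates $G$.
\end{thm}

\begin{rem}
Several ingredients of the proof have a history. The group of Lemma \ref{lem-P} is a linear version of the groups of B. H. Neumann \cite{Neumann}. The counting in Lemma \ref{lem-rho} is the method of A. H. Rhemtulla \cite{Rhemtulla} for verbal width in free products. The link between verbal width and definability in central extensions appears in the work of N. Avni and C. Meiri \cite{AM}, and nonstandard homomorphisms or derivations are used to rule out bi-interpretability in \cite{Khelif, AKNS}. Elementary equivalence within a continuous family of groups is obtained in \cite{Osin} from a topological zero-one law. The closest construction we know is that of O. Kharlampovich, A. Miasnikov and D. Osin \cite{KMO}, who find continuously many elementarily equivalent finitely generated central extensions of a QFA group. In our family the kernel is not finitely generated as a module. This allows finite generation to select a single isomorphism type.
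\end{rem}

Section 2 collects the known results that we use, and Section 3 contains three preliminary lemmas. In Section 4 we construct the groups $G_c$ and prove parts $(1)$ and $(2)$ of Theorem \ref{thm2}. Parts $(3)$ and $(4)$ are proved in Sections 5 and 6. Section 7 contains the proofs of Theorems \ref{thm1} and \ref{thm3}, and Section 8 some final remarks.

\section{Prerequisites}

For prime models, interpretations and Ehrenfeucht--Fra\"\i ss\'e games we refer to \cite{Hodges}.

\begin{prop}\label{prop-prime}\cite{Hodges}
For a countable group $G$ the following are equivalent: $G$ is prime; the type of every tuple of $G$ is isolated; every orbit of $Aut(G)$ on tuples is definable without parameters. \qed
\end{prop}

\begin{thm}\label{thm-khelif}\emph{(\cite{Khelif}; see also \cite[Theorem 7.15]{Nies07b} and \cite{AKNS}.)}
Let $\mathcal M$ be a finitely generated structure in a finite language which is bi-interpretable with $(\N,+,\times)$. Then some sentence has $\mathcal M$ as its only finitely generated model, up to isomorphism. \qed
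\end{thm}

Throughout the paper, $A$ is the alternating group of degree $5$, and $\bigoplus$ denotes a restricted direct product. The group $A$ is simple, is generated by its involutions, and has Schur multiplier of order $2$. We need the following standard consequence.

\begin{lem}\label{lem-split}
Let $J$ be a restricted direct product of copies of $A$, or of copies of $A*A$. If $\tilde J$ is a central extension of $J$ by a group $Z$ of exponent $3$, then $\tilde J=[\tilde J,\tilde J]\times Z$.
\end{lem}

\begin{proof}
We have $H^2(A,Z)=0$, so each copy of $A$ lifts to $\tilde J$, and hence so does each copy of $A*A$. For two distinct factors $J_1,J_2$ of $J$, the commutator of lifts is a map $J_1\times J_2\to Z$ which is a homomorphism in each variable. It is trivial since $J_1$ is perfect. Thus the lifts commute and $\tilde J\cong J\times Z$. As $J$ is perfect, the first factor is the derived subgroup.
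\end{proof}

\section{Preliminaries}

Given a group $H$, write $A\wr H=L\rtimes H$ with $L=\bigoplus_{h\in H}A[h]$. Here $A[h]=\{a[h] \mid a\in A\}$ is a copy of $A$, and $g\,a[h]\,g^{-1}=a[gh]$ for $g\in H$.

\begin{lem}\label{lem-wreath}
Let $H$ be a finitely generated group with solvable word problem and with an element $t$ of infinite order. Let $W=A\wr H$ and let $\bar q$ be a generating tuple of $W$. Then:

$(1)$ $(W,\bar q)$ interprets a copy of $(\N,+,\times)$ for which every computable subset of $\N^m\times W^n$ is definable;

$(2)$ there is a formula $\omega(\bar x)$ such that, for any finitely generated group $W'$, we have $W'\models\omega(\bar q')$ if and only if $(W',\bar q')\cong(W,\bar q)$.
\end{lem}

\begin{proof}
Every element of $W$ is a word in $\bar q$, so parameters can be used freely. The subgroup $L$ is the normalizer of $A[1]$. Hence $H=W/L$ is interpretable. The subgroup $A[h]$ is the conjugate of $A[1]$ by any element of the coset $hL$. The component $f_h\in A[h]$ of $f\in L$ is the only element of $A[h]$ such that $ff_h^{-1}$ centralizes $A[h]$. So supports are uniformly definable, and we can quantify over finite subsets of $H$.

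Let $\Sigma$ be a finite symmetric generating set of $H$, viewed in $W$. Call $F\subseteq H$ connected if it is so for the edges $(g,sg)$, $s\in\Sigma$. For finite sets this is a definable property. Now $z=a[h]$ if and only if there are a finite connected set $F$ containing $1$ and $h$, and $f\in L$, such that
$$f_1=a[1],\qquad f_h=z,\qquad f_{sg}=sf_gs^{-1}\quad\text{whenever } s\in\Sigma \text{ and } g,sg\in F.$$
Thus the maps $h\mapsto a[h]$ are definable. So is the inclusion $H\to W$, since it sends $h$ to the only element of $hL$ which conjugates each $a[g]$ to $a[hg]$.

If $g\in H$ has infinite order, then $h\in\{g^n\mid n\geq0\}$ if and only if some finite set $F$ contains $1$ and satisfies $(F\setminus\{h\})g\subseteq F$. Therefore $\{t^n\mid n\geq 0\}$ is a definable copy of $\N$ on which addition and divisibility are definable. Multiplication is then definable, because the least common multiple of $n$ and $n+1$ is $n^2+n$.

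We can also quantify over finite sequences $(h_0,\dots,h_m)$ in $H$. Indeed, let $F=\{h_0,\dots,h_m\}$, choose $r$ so large that the sets $Ft^{rn}$ are pairwise disjoint, and let $F'=\{h_nt^{rn}\mid n\leq m\}$. Then $h_n$ is the only $h\in F$ with $ht^{rn}\in F'$. It follows that the map sending the code of a word on $\Sigma$ to its value in $H$ is definable.

An element $fh$ of $W$ is described by a word for $h$ and a finite list giving the positions and the values of the nontrivial components of $f$. Coding such descriptions by integers gives a surjection $\nu:\N\to W$, which is definable by the above. Since $H$ has solvable word problem, equality and multiplication pull back under $\nu$ to computable relations. So $\nu$ interprets $(W,\bar q)$ in arithmetic. The resulting copy of $\N$ inside $\N$ is computably, hence definably, isomorphic to $\N$. We thus have a bi-interpretation. This gives $(1)$, and $(2)$ follows from Theorem \ref{thm-khelif} applied to $(W,\bar q)$.
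\end{proof}

Let $K=A'*A''$ be the free product of two copies of $A$. Let $E=\bigoplus_{n\geq1}\F$, and let $|\xi|$ be the number of nonzero coordinates of $\xi\in E$.

\begin{lem}\label{lem-rho}
There are a map $\rho:K\to E$ and a computable sequence $(\kappa(N))_{N\geq1}$ in $K$ such that $\rho$ vanishes on $A'\cup A''$, $|\rho(\kappa(N))|=N$, and
$$|\rho(k)+\rho(k')-\rho(kk')|\leq6\qquad\text{for all }k,k'\in K.$$
\end{lem}

\begin{proof}
Fix involutions $a\in A'$, $b\in A''$ and an element $x\in A'$ of order $3$. For $n\geq1$ consider the reduced word $\pi_n=x(ba)^nbx$, whose inverse is $x^{-1}(ba)^nbx^{-1}$. The $n$-th coordinate of $\rho(k)$ is the number of occurrences of $\pi_n$ in the normal form of $k$, minus that of $\pi_n^{-1}$, taken modulo $3$. Then $\rho(k^{-1})=-\rho(k)$, and we can take $\kappa(N)=\pi_1b\pi_2b\cdots b\pi_N$.

An occurrence of some $\pi_n^{\pm1}$ runs from a syllable $x^{\pm1}$ to the next such syllable. Hence a given syllable lies in at most two occurrences altogether. So if $psq$ is a reduced concatenation, where $s$ is a syllable or is empty, then $|\rho(psq)-\rho(p)-\rho(q)|\leq2$. Any $k,k'$ admit decompositions of this kind of the form
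$$k=psq,\qquad k'=q^{-1}s'r,\qquad kk'=ps''r,$$
and the inequality follows.
\end{proof}

\begin{defn}
A linear form $\theta$ on a subspace $E_0$ of $E$ is \textit{$N$-admissible} if $\theta(\xi)=0$ for all $\xi\in E_0$ with $|\xi|\leq N$.
\end{defn}

\begin{lem}\label{lem-extend}
If $\theta$ is $2N$-admissible on $E_0$ and $\xi\in E$, then $\theta$ has an $N$-admissible extension to $E_0+\F\xi$.
\end{lem}

\begin{proof}
We may assume $\xi\notin E_0$. Up to sign, the new vectors are those of $\xi+E_0$. If none of them satisfies $|\eta|\leq N$, any extension will do. Otherwise choose such an $\eta$ and put $\theta(\eta)=0$. If $\eta'$ is another one, then $\eta'-\eta\in E_0$ and $|\eta'-\eta|\leq2N$, so $\theta(\eta')=0$.
\end{proof}

\section{The groups $G_c$}

We fix a finitely generated group $R$ with solvable word problem.

\subsection*{The module}
A \textit{pattern of level $j\in\N$} is a nonconstant map $C:\{j,j+1\}\to\F$. Let $\CC$ be the set of patterns, and let $\CC_i$ be the set of those having $i$ in their domain, so that $|\CC_i|\leq12$. A sequence $c$ \textit{matches} $C$ if it extends $C$. Thus $c$ is eventually constant if and only if it matches only finitely many patterns. The letter $\eps$ ranges over $\{0,1\}$, and $i\equiv\eps$ means congruence modulo $2$. For each $\eps$, the sets $\CC_i$ with $i\equiv\eps$ partition $\CC$.

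For $C$ of level $j$, let $T_C$ be a copy of $\F^{2j+3}$ and let $e_C$ be its first basis vector. Let $Y=\F u$ be a line, and put
$$V=Y\oplus\bigoplus_{C\in\CC}T_C,\qquad V_C=Y\oplus T_C.$$
Let $Q_C$ be the group of linear automorphisms of $V_C$ which have determinant $1$ and fix $u$. It acts on $V$ by fixing the other $T_{C'}$ pointwise. This gives an action of $\prod_C Q_C$ on $V$. We set
$$D=\bigoplus_{C\in\CC}Q_C,\qquad D_i=\prod_{C\in\CC_i}Q_C.$$
Let $\sigma$ be the linear automorphism of $V$ which fixes $u$ and maps $T_C$ to $T_{C+1}$ by the identity of $\F^{2j+3}$. It conjugates $Q_C$ to $Q_{C+1}$.

If $\ell$ is a linear form on $V$ which vanishes on $Y$ and on almost all $T_C$, then $D$ contains the map $g_\ell:v\mapsto v+\ell(v)u$.

\begin{lem}\label{lem-module}
$(1)$ The set $V_C\setminus Y$ is one orbit of $Q_C$, and every element of $V_C$ is a sum of two elements of this orbit.

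$(2)$ The space of fixed points of $D$ is $Y$, and every nonzero $D$-submodule of $V$ contains $Y$.

$(3)$ The only $D$-homomorphism $V_C\to V$ which fixes $u$ is the inclusion.
\end{lem}

\begin{proof}
The group $SL(T_C)$ is transitive on $T_C\setminus\{0\}$, and the $g_\ell$ allow us to add any element of $Y$. Also $v=e+(v-e)$ for any $e\in V_C$ outside $Y\cup(v+Y)$. This gives $(1)$. If $v\notin Y$, then $g_\ell v-v=u$ for some $\ell$, which gives $(2)$. In $(3)$, the difference with the inclusion factors through $V_C/Y$. This is a simple module of dimension greater than $1$, while $Y$ is the only simple submodule of $V$. So the difference is zero.
\end{proof}

\begin{lem}\label{lem-P}
There is a finitely generated group $Q$, normalized by $\sigma$, with $D\leq Q\leq\prod_CQ_C$. Moreover one can decide whether a word in its generators represents an element of $D$, and compute this element if so. In particular $Q$ has solvable word problem.
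\end{lem}

\begin{proof}
Divide $\CC$ into six families according to the pair $(C(j),C(j+1))$, where $j$ is the level. Each family has one pattern of each level, and $\sigma$ permutes the families. It suffices to construct a suitable group $Q^0$ for one family, and to let $Q$ be the product of six copies of $Q^0$.

Write $Q_j$ for the group of level $j$ in the family. Let $n=2j+3$ and let $(e_k)_{k\in\mathbb Z/n}$ be the corresponding basis. Define $\gamma,t,r\in Q_j$ by
$$\gamma:e_k\mapsto e_{k+1}\ \text{ for all }k,\qquad t:e_1\mapsto e_1+e_0,\qquad r:e_0\mapsto e_0+u,$$
where $t$ and $r$ fix the other basis vectors. The elements $t_k=\gamma^kt\gamma^{-k}$ generate $SL_n(\F)$, and $\gamma,t,r$ generate $Q_j$. Letting $j$ vary, we get three elements of $\prod_jQ_j$. Let $Q^0$ be the group they generate.

Suppose inductively that $Q^0$ contains $Q_l$ for all $l<j$. The commutator $[t_0,t_{2j+2}]$ is a nontrivial elementary matrix at level $j$ and is trivial at all higher levels. So $Q^0\cap Q_j$ contains this matrix. It is a normal subgroup of $Q_j$, since $Q^0$ projects onto $Q_j$. Hence it contains $SL_n(\F)$ and the commutators of $SL_n(\F)$ with the maps $g_\ell\in Q_j$, and these generate $Q_j$. Therefore $Q^0$ contains every $Q_j$.

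A word of length $l$ in $\gamma,t,r$ can be rewritten as $f\gamma^m$, where $|m|\leq l$ and $f$ is a product of conjugates of $t^{\pm1},r^{\pm1}$ by powers $\gamma^k$ with $|k|\leq l$. When $n>2l+2$, the element $f$ acts on the span of $u,e_{-l},\dots,e_{l+1}$ by a matrix independent of $n$, and fixes the remaining basis vectors. At such a level the word is trivial if and only if $m=0$ and this matrix is the identity. The algorithmic statements follow.
\end{proof}

Put $P=Q\times\langle\tau\rangle\times R$, where $\tau$ has order $2$. We let $\tau$ act on $V$ as $-1$ and $R$ act trivially. For $i\in\N$ define
$$w_i=\sum_{C\in\CC_i}e_C,\qquad X_i=\Big\{y+\sum_{C\in\CC_i}t_C \;\Big|\; y\in Y,\ t_C\in T_C\setminus\{0\}\Big\}.$$
The finite sets $X_i$ are pairwise disjoint. The set $X_i$ is the orbit of $w_i$ both under $D_i$ and under $P$, and $Q_C$ acts trivially on it if $C\notin\CC_i$. Let $P_i$ be the stabilizer of $w_i$ in $P$.

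\begin{lem}\label{lem-fixed}
The space of fixed points of $P_i$ in $V$ is $\F w_i$.
\end{lem}

\begin{proof}
The maps $g_\ell$ with $\ell(w_i)=0$ show that this space lies in $Y+\F w_i$. Choose $g\in D_i$ with $gw_i=-w_i$. Then $\tau g\in P_i$, and it acts as $-1$ on $Y$.
\end{proof}

\subsection*{The construction}
Let $M$ be the restricted direct product of copies of $K$ indexed by $\bigcup_iX_i$. We write $k^{(x)}$ for the element $k$ of the copy indexed by $x$. The group $P$ acts on $M$ by $g\,k^{(x)}g^{-1}=k^{(gx)}$, and we put
$$B=(M\times V)\rtimes P.$$
We keep the additive notation within $V$, and use juxtaposition for products in larger groups.

Let $S$ be the set of involutions of $A'$ and $A''$, and let $*$ be an extra symbol. With the notation of Lemma \ref{lem-rho}, put
$$\kappa_i=\kappa\big(6\cdot2^{i|X_i|}+1\big).$$
Given $c\in\F^\N$, define
\begin{equation}\label{eq-v}
v_i(c)=\sum_{C\in\CC_i}(c_i-C(i))\,e_C=c_iw_i-\sum_{C\in\CC_i}C(i)\,e_C,
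\end{equation}
and consider the following elements of $M\times V$:
$$z_{i,s}=s^{(w_i)}\quad(s\in S),\qquad z_{i,*}=\kappa_i^{(w_i)}\,v_i(c).$$
Let $U_c$ be the group obtained from $B$ by adding finitely many letters $y_{\eps,s}$, for $\eps\in\{0,1\}$ and $s\in S\cup\{*\}$, with the relations
\begin{equation}\label{eq-rel}
[y_{\eps,s},V]=1,\qquad y_{\eps,s}\,g\,y_{\eps,s}^{-1}=z_{i,s}\,g\,z_{i,s}^{-1}\quad(i\equiv\eps,\ g\in D_i).
\end{equation}

This is a multiple HNN-extension of $B$. Indeed, for fixed $s$ the $z_{i,s}$ commute with each other and with $V$, and $z_{i,s}$ commutes with $Q_C$ for $C\notin\CC_i$. So conjugation by $z_{\eps,s}z_{\eps+2,s}\cdots z_{\eps+2m,s}$ stabilizes on each element of $VD$ as $m$ grows. The limit is an embedding $\alpha_{\eps,s}:VD\to B$, and \eqref{eq-rel} says that $y_{\eps,s}$ induces it. In particular $B\leq U_c$.

The subgroup $V$ is normal in $U_c$. The quotient $H=U_c/V$ is a multiple HNN-extension of $M\rtimes P$ whose presentation does not depend on $c$. Finally we set
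$$W=A\wr H=L\rtimes H,\qquad G_c=L\rtimes U_c,$$
where $U_c$ acts on $L$ through $H$. Thus $G_c/V=W$, and $V$ is the centralizer of $L$ in $G_c$. Killing $L$, $M$, $V$ and the stable letters defines a retraction $\pi:G_c\to P$, through which $G_c$ acts on $V$. In particular $R$ is a retract of $G_c$.

We write $\mathbf 0,\mathbf 1,\mathbf 2$ for the constant sequences.

\begin{lem}\label{lem-wp}
Equality of words is decidable in $H$ and in $G_{\mathbf 0}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem-P}, $B$ is a computable group in which $VD$ is decidable, and the maps $\alpha_{\eps,s}$ are computable for $c=\mathbf 0$. An element $b\in B$ lies in the image of $\alpha_{\eps,s}$ if and only if $\pi(b)\in D$ and $b\,\alpha_{\eps,s}(\pi(b))^{-1}\in V$. So Britton's lemma \cite[Ch. IV]{LS} solves the word problem in $U_{\mathbf 0}$. The same argument applies to $H$, and the case of $L\rtimes U_{\mathbf 0}$ follows.
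\end{proof}

\subsection*{Finite generation}
Let $U_c^0$ be the subgroup of $U_c$ generated by $P$ and the stable letters.

\begin{lem}\label{lem-gen}
Every element of $M$ is given by a word in $P$ and the $y_{\eps,s}$, $s\in S$, which does not depend on $c$. If $c$ does not match $C$, then $V_C\leq U_c^0$.
\end{lem}

\begin{proof}
Let $i\equiv\eps$, $s\in S$ and $g\in D_i$, and suppose that $x=gw_i\neq w_i$. By \eqref{eq-rel},
$$y_{\eps,s}\,g\,y_{\eps,s}^{-1}g^{-1}=s^{(w_i)}s^{(x)}.$$
Since $S$ generates $K$, we obtain all $k^{(w_i)}k^{(x)}$ with $k\in K$ and $x\in X_i\setminus\{w_i\}$. Taking commutators for two different values of $x$ gives all $[k,k']^{(w_i)}$. As $K$ is perfect we obtain all $k^{(w_i)}$, and conjugating by $P$ we obtain $M$.

In the same way,
\begin{equation}\label{eq-comm}
y_{\eps,*}\,g\,y_{\eps,*}^{-1}g^{-1}=\kappa_i^{(w_i)}\big(\kappa_i^{(gw_i)}\big)^{-1}\,\big(v_i(c)-gv_i(c)\big)\qquad(g\in D_i),
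\end{equation}
so $v_i(c)-gv_i(c)\in U_c^0$. If $c$ does not match $C$, choose $i$ in the domain of $C$ with $c_i\neq C(i)$. Then $v_i(c)$ has a nonzero component in $T_C$, so $v_i(c)-gv_i(c)\in V_C\setminus Y$ for some $g\in Q_C$. We conclude by Lemma \ref{lem-module}(1).
\end{proof}

In particular $H$ and $W$ are finitely generated.

\begin{proof}[Proof of Theorem \ref{thm2}(1)]
If $c$ is eventually constant, then $G_c$ is generated by $A[1]$, $U_c^0$ and the finitely many finite groups $V_C$ such that $c$ matches $C$.

Suppose that $c$ matches $C$, and view $T_C$ as the quotient of the $P$-module $V$ by $\sum_{C'\neq C}V_{C'}$. By \eqref{eq-v}, every $v_i(c)$ has trivial image in $T_C$. Hence there is an epimorphism $G_c\to T_C\rtimes P$ which is the identity on $P$, is the quotient map on $V$, and kills $L$, $M$ and the stable letters. A finite subset of $G_c$ lies in the subgroup generated by $L$, $M$, $P$, the stable letters and finitely many $V_{C'}$. If $c$ matches infinitely many patterns, we can choose $C$ different from all these $C'$. The image of that subgroup is then $P$, so the subgroup is proper.
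\end{proof}

\subsection*{Isomorphisms}
Fix a finite generating set $\Sigma_P$ of $P$ containing $\tau$, and a nontrivial $a\in A$. We define the two tuples of Theorem \ref{thm2} as follows.

\smallskip
The tuple $\bar q$ lists $\Sigma_P$, $u$, the elements of $A[1]$ and the stable letters.

The tuple $\bar p$ lists $\Sigma_P$, $u$, $a[1]$, and the elements $a[h]$, where $h\in H$ is the image of a stable letter or of an element of $\Sigma_P$.

\smallskip
By Lemma \ref{lem-gen}, these elements $h$ generate $H$, and the image of $\bar q$ generates $W$. The entries of $\bar p$ lie in $B\cup L$. We denote by $\delta_i$ the sequence with value $1$ at $i$ and $0$ elsewhere.

\begin{lem}\label{lem-change}
Let $i\equiv\eps$, $\lambda\in\F$ and $c'=c+\lambda\delta_i$. There is an isomorphism $G_{c'}\to G_c$ which sends $y_{\eps,*}$ to $(\lambda w_i)\,y_{\eps,*}$ and is the identity on $B$, on $L$ and on the other stable letters.
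\end{lem}

\begin{proof}
We have $v_i(c')=v_i(c)+\lambda w_i$, and $v_l(c')=v_l(c)$ for $l\neq i$. The element $w_i$ commutes with $M\times V$, with $L$, and with $D_l$ for $l\equiv\eps$, $l\neq i$. So the assignment respects the defining relations. Its inverse is given by $-\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(2)]
Extend $\sigma$ to an automorphism of $B$ which acts on $Q$ by conjugation, fixes $\tau$ and $R$, and sends $k^{(x)}$ to $k^{(\sigma x)}$. It preserves $D_i$, fixes $w_i$, and sends $v_i(c)$ to $v_i(c+1)$. So it extends to an isomorphism $U_c\to U_{c+1}$ which fixes the stable letters. This induces an automorphism of $H$. Permuting the factors of $L$ accordingly, we get $G_c\cong G_{c+1}$.

If $c$ and $c'$ differ in finitely many places, then $(G_c,\bar p)\cong(G_{c'},\bar p)$ by Lemma \ref{lem-change}. Conversely, let $\Phi:G_c\to G_{c'}$ be an isomorphism which fixes $\bar p$. It preserves $L$, which is the normal closure of $a[1]$, and its centralizer $V$. So it induces an isomorphism $\phi:U_c\to U_{c'}$ and an automorphism $\bar\phi$ of $H$. Let $h$ be one of the generators of $H$ used in $\bar p$, with a lift $\tilde h\in U_c$. Applying $\Phi$ to $\tilde h\,a[1]\,\tilde h^{-1}=a[h]$ and comparing supports gives $\bar\phi(h)=h$. Hence $\bar\phi$ is the identity.

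Now $\phi$ fixes $P$ and $u$, so it fixes $V$ pointwise by Lemma \ref{lem-module}(3). It preserves $M\times V$ and its derived subgroup $M$, and is the identity modulo $V$. So it fixes $M$ pointwise. Finally $\phi(y_{\eps,*})=b_\eps y_{\eps,*}$ for some $b_\eps\in V$. Applying $\phi$ to \eqref{eq-rel}, we find that $b_\eps+(c_i'-c_i)w_i$ is fixed by $D_i$ for every $i\equiv\eps$. For large $i$ the group $D_i$ fixes $b_\eps$, and it never fixes $w_i$. Thus $c_i=c_i'$ for large $i$.
\end{proof}

\section{Elementary equivalence}

The next lemma shows that $c$ can be read from the type of $\bar q$. The point of this section is that no single formula reads more than finitely many of its terms.

\begin{lem}\label{lem-read}
If $c\neq c'$, then $\bar q$ has different quantifier-free types in $G_c$ and $G_{c'}$.
\end{lem}

\begin{proof}
Let $c_i\neq c_i'$, and apply \eqref{eq-comm} to an element $g_\ell\in D_i$ with $\ell(w_i)=1$. By Lemma \ref{lem-gen} we get a word in $\bar q$ whose value is $\ell(v_i(c))u$ in $G_c$ and $\ell(v_i(c'))u$ in $G_{c'}$. These are different multiples of the entry $u$ of $\bar q$.
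\end{proof}

Let $\mathcal L^+$ be the language of groups with a constant for each element of $B\cup L$ and for each stable letter. Each $G_c$ is an $\mathcal L^+$-structure, and all its elements are values of closed terms.

\begin{prop}\label{prop-key}
For every $\mathcal L^+$-sentence $\varphi$ there exists $i_0$ such that, for all $i\geq i_0$, all $\lambda\in\F$ and all $c$,
$$G_c\models\varphi\iff G_{c+\lambda\delta_i}\models\varphi.$$
\end{prop}

\begin{proof}
Write $\varphi$ as $\psi(\bar f)$, where $\bar f$ is a tuple of constants and $\psi$ uses only equality and the graph of multiplication. Choose $i_0$ at least equal to the quantifier rank of $\psi$, and so large that the entries of $\bar f$ from $B$ have trivial $M$-coordinates on $X_i$ for all $i\geq i_0$. Fix $i\geq i_0$, with $i\equiv\eps$, and fix $\lambda$ and $c$. Let $\bar f'$ be obtained from $\bar f$ by replacing $y_{\eps,*}$ with $(\lambda w_i)y_{\eps,*}$. By Lemma \ref{lem-change}, it suffices to show that the second player wins the Ehrenfeucht--Fra\"\i ss\'e game of length $i$ between $(G_c,\bar f)$ and $(G_c,\bar f')$.

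Define a homomorphism $\beta:G_c\to K^{X_i}\rtimes P$ as follows. It kills $L$ and $V$, is the identity on $P$, and is the projection on $M$. It sends $y_{\eps,s}$ to $\beta(z_{i,s})$ and $y_{1-\eps,s}$ to $1$. The relations \eqref{eq-rel} are respected, because $\beta(z_{l,s})=1$ for $l\neq i$, and because $D_l$ acts trivially on $X_i$ for $l\equiv\eps$, $l\neq i$. Write $\beta(g)=(m_x(g))_{x\in X_i}\,\pi(g)$. Then
\begin{equation}\label{eq-cocycle}
m_x(gg')=m_x(g)\,m_{\pi(g)^{-1}x}(g').
\end{equation}

Let $\theta$ be a linear form on a subspace of $E$. Say that $\theta$ \textit{covers} $g\in G_c$ if its domain contains $\rho(m_x(g))$ for all $x\in X_i$. Recalling that $X_i\subseteq V$, we then put
$$d(g)=\sum_{x\in X_i}\theta\big(\rho(m_x(g))\big)\,x\ \in V,\qquad \Theta(g)=d(g)\,g.$$
The vector $d(g)$ depends only on the coset $gV$, and does not change if $\theta$ is extended.

\smallskip\noindent
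\textit{Claim. If $\theta$ is $6$-admissible, then $\Theta$ is a partial isomorphism on the set of elements covered by $\theta$.}

\smallskip
The map $\Theta$ is a translation on each coset of $V$ in its domain, so it is injective. Let $g,g',g''$ be covered. Each of the equations $gg'=g''$ and $\Theta(g)\Theta(g')=\Theta(g'')$ implies $gg'V=g''V$, so we may assume the latter. By \eqref{eq-cocycle} and Lemma \ref{lem-rho}, for each $x\in X_i$ the vector
$$\rho(m_x(g))+\rho(m_{\pi(g)^{-1}x}(g'))-\rho(m_x(g''))$$
has at most $6$ nonzero coordinates. So $\theta$ vanishes on it. Multiplying by $x$ and summing gives $d(g'')=d(g)+\pi(g)d(g')$. Hence $\Theta(g)\Theta(g')=d(g'')\,gg'$, and the two equations are equivalent. This proves the claim.

\smallskip
The second player starts with the form on $\F\rho(\kappa_i)$ given by $\theta(\rho(\kappa_i))=\lambda$. By the choice of $\kappa_i$, it is $6\cdot2^{i|X_i|}$-admissible. It covers $y_{\eps,*}$, with $d(y_{\eps,*})=\lambda w_i$. For every other entry $f$ of $\bar f$, all the vectors $\rho(m_x(f))$ are zero. Thus $\Theta(\bar f)=\bar f'$.

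When the first player picks an element $g$, on either side, the second player applies Lemma \ref{lem-extend} $|X_i|$ times, so that $\theta$ covers the coset $gV$. The answer is then $\Theta(g)$ or $\Theta^{-1}(g)$, according to the side. Each round divides the admissibility constant by $2^{|X_i|}$. After $i$ rounds $\theta$ is still $6$-admissible, and the second player wins by the claim.
\end{proof}

\begin{prop}\label{prop-local}
For every $\mathcal L^+$-sentence $\varphi$, the truth value of $\varphi$ in $G_c$ is a function of finitely many terms of $c$.
\end{prop}

\begin{proof}
Give $\F^\N$ the product topology and let $[\varphi]=\{c\mid G_c\models\varphi\}$. We first show that the conclusion holds as soon as $[\varphi]$ is open. Let $i_0$ be given by Proposition \ref{prop-key}. Suppose that $c\in[\varphi]$ and that $c'$ agrees with $c$ below $i_0$. For large $m$, the sequence which agrees with $c$ below $m$ and with $c'$ from $m$ on lies in $[\varphi]$, by openness. It differs from $c'$ in finitely many places, all at least $i_0$. So $c'\in[\varphi]$.

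We now argue by induction on the number of connectives and quantifiers. The group $G_c$ has a presentation on the constants of $\mathcal L^+$ in which each relation involves at most one term of $c$. An equation between closed terms which holds in $G_c$ follows from finitely many relations. So $[\varphi]$ is open for atomic $\varphi$. The conclusion passes to Boolean combinations. Finally $[\exists x\,\psi(x)]$ is the union of the sets $[\psi(f)]$ over all closed terms $f$, so it is open by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(3)]
Let $\psi$ be a formula. Since the entries of $\bar p$ lie in $B\cup L$, Lemma \ref{lem-change} shows that the truth value of $\psi(\bar p)$ in $G_c$ does not change when any finite set of terms of $c$ is modified. By Proposition \ref{prop-local} it is constant.
\end{proof}

\section{The axiom}

In this section we prove Theorem \ref{thm2}(4). By Lemmas \ref{lem-wp} and \ref{lem-gen}, $H$ is finitely generated with solvable word problem, and its stable letters have infinite order. So Lemma \ref{lem-wreath} applies to $W$ and to the image of $\bar q$. Let $\omega$ be the formula it provides.

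Let $\G$ be a group and $\bar q'$ a tuple of $\G$ of the same length as $\bar q$. We write $\tau'$, $u'$, $y'_{\eps,s}$, $\Sigma_P'$, $A[1]'$ for the corresponding entries. Let $Z$ be the set of elements which commute with all conjugates of the elements of $A[1]'$. It is a normal subgroup, definable from $\bar q'$. The formula $\chi(\bar q')$ is the conjunction of six conditions, of which the first is:

\smallskip
$(\chi_1)$ $Z$ is abelian of exponent $3$, and the image of $\bar q'$ in $\G/Z$ satisfies $\omega$.

\smallskip
If $\G$ is finitely generated and $(\chi_1)$ holds, then $\G/Z$ is identified with $W$, compatibly with the tuples. The same is true for $(G_c,\bar q)$, where $Z=V$. We only need the meaning of the other conditions in these two cases. By Lemma \ref{lem-wreath}(1), we may therefore quantify over integers and patterns, and use fixed formulas for computable relations on $W$. This covers $\pi(g)=1$, $g\in P$, $g\in D$, $g\in Q_C$, $g\in D_i$, $g\in P_i$, $g=s^{(w_i)}$ and $g=\kappa_i^{(w_i)}$, uniformly in $C$ and $i$.

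The group $W$ acts on $Z$, which we write additively, and $u'\in Z$. Say that $e\in Z$ is a \textit{$C$-marker} if for all $g_1,\dots,g_6\in P$ and all $\lambda,\lambda_1,\dots,\lambda_6\in\F$,
$$\sum_{k=1}^6\lambda_k\,g_ke_C=\lambda u\ \text{ in }V\quad\Longrightarrow\quad\sum_{k=1}^6\lambda_k\,g_ke=\lambda u'\ \text{ in }Z.$$
The left side is a computable relation, so this notion is definable uniformly in $C$. Let $P'$ be the set of elements of $\G$ which lie over $P$ and commute with $\tau'$. The remaining conditions are as follows.

\smallskip
$(\chi_2)$ The kernel of $\pi:W\to P$ acts trivially on $Z$. We have $u'\neq0$, and the fixed points of $D$ in $Z$ are the multiples of $u'$. Each element of $Z$ is fixed by $Q_C$ for all $C$ of sufficiently large level.

\smallskip
$(\chi_3)$ For each $C$ there is a $C$-marker $e$ such that every element of $Z$ has the form $g_1e+g_2e+z$, where $g_1,g_2\in P$ and $z$ is fixed by $Q_C$.

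\smallskip
$(\chi_4)$ $A[1]'$ satisfies the multiplication table of $A$, and $\Sigma_P'\subseteq P'$.

\smallskip
$(\chi_5)$ For each $\eps$, each $s\in S$ and each $i\equiv\eps$, there is an involution $z$ over $s^{(w_i)}$ such that $y'_{\eps,s}\,g\,(y'_{\eps,s})^{-1}=zgz^{-1}$ for all $g\in P'$ over $D_i$.

\smallskip
$(\chi_6)$ For each $\eps$ and each $i\equiv\eps$, there are an element $z$ over $\kappa_i^{(w_i)}$, commuting with all elements of $P'$ over $P_i$, and $C$-markers $e'_C$ for $C\in\CC_i$, such that
$$y'_{\eps,*}\,g\,(y'_{\eps,*})^{-1}=(zb)\,g\,(zb)^{-1},\qquad\text{where } b=-\sum_{C\in\CC_i}C(i)\,e'_C,$$
for all $g\in P'$ over $D_i$.

\smallskip
The last condition is first-order because $|\CC_i|\leq12$.

\begin{proof}[Proof of Theorem \ref{thm2}(4)]
In $(G_c,\bar q)$ we have $Z=V$ and $P'=P$, and $e_C$ is a $C$-marker. Conditions $(\chi_1)$ and $(\chi_4)$ are clear, and $(\chi_2)$ and $(\chi_3)$ follow from Lemma \ref{lem-module}. Conditions $(\chi_5)$ and $(\chi_6)$ follow from \eqref{eq-v} and \eqref{eq-rel}, with $z=s^{(w_i)}$ and $z=\kappa_i^{(w_i)}(c_iw_i)$ respectively.

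Conversely, let $\G$ be finitely generated with $\G\models\chi(\bar q')$, so that $\G/Z=W$.

\smallskip\noindent
\textit{Claim 1. There is an isomorphism of $W$-modules $V\to Z$ sending $u$ to $u'$. The image of $e_C$ is the only $C$-marker.}

\smallskip
By $(\chi_2)$ it suffices to consider the action of $P$. Let $e$ be a $C$-marker. Using Lemma \ref{lem-module}(1), define $\phi_C:V_C\to Z$ by
$$\phi_C(g_1e_C+g_2e_C)=g_1e+g_2e\qquad(g_1,g_2\in P).$$
By the definition of a marker, $\phi_C$ is well defined and additive, and sends $e_C$ to $e$ and $u$ to $u'$. It is clearly $P$-equivariant.

Take the markers given by $(\chi_3)$. The maps $\phi_C$ agree on $Y$, so they define a $P$-homomorphism $\phi:V\to Z$. It is injective by Lemma \ref{lem-module}(2), as $u'\neq0$. We show that $z\in Z$ lies in its image by induction on the number of $C$ such that $Q_C$ moves $z$, which is finite by $(\chi_2)$. If there is none, then $z\in\F u'$. Otherwise pick such a $C$, and use $(\chi_3)$ to write $z=\phi(v)+z'$ with $v\in V_C$ and $z'$ fixed by $Q_C$. Since $\phi(v)$ is fixed by all the other $Q_{C'}$, the induction hypothesis applies to $z'$.

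So $\phi$ is an isomorphism. By Lemma \ref{lem-module}(3), every $C$-marker gives the same map $\phi_C$, and thus the marker is unique. This proves Claim 1, and we now identify $Z$ with $V$.

\smallskip\noindent
\textit{Claim 2. The preimage of $M\rtimes P$ in $\G$ is isomorphic to $B$, by a map which is the identity on $V$ and modulo $V$, and which sends $P'$ onto $P$.}

\smallskip
The element $\tau'$ inverts $V$. If $g$ lies over $P$, then $g\tau'g^{-1}=v\tau'$ for some $v\in V$, because $\tau$ is central in $P$. For $w\in V$, the conjugate of $\tau'$ by $wg$ is then $(2w+v)\tau'$. So exactly one element of $Vg$ commutes with $\tau'$, and $P'$ maps isomorphically onto $P$. The preimage of $M$ is a central extension of $M$ by $V$. By Lemma \ref{lem-split} it is $M'\times V$, where $M'$ is its derived subgroup. Thus $P'$ normalizes $M'$, and $M'P'$ maps isomorphically onto $M\rtimes P$. This proves Claim 2.

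\smallskip
We identify $B$ with this preimage. By $(\chi_4)$, $\Sigma_P'$ is identified with $\Sigma_P$. The only involution over $s^{(w_i)}$ is $s^{(w_i)}$ itself, so the element $z$ of $(\chi_5)$ is $z_{i,s}$. For each $i$ choose $z$ as in $(\chi_6)$, and write $z=\kappa_i^{(w_i)}v$ with $v\in V$. As $P_i$ commutes with $z$ and with $\kappa_i^{(w_i)}$, it fixes $v$. By Lemma \ref{lem-fixed}, $v=c_iw_i$ for some $c_i\in\F$. This defines a sequence $c$. By Claim 1 and \eqref{eq-v}, we have $zb=\kappa_i^{(w_i)}v_i(c)$.

Hence the $y'_{\eps,s}$ satisfy the relations \eqref{eq-rel} for this $c$. We get a homomorphism from $U_c$ to the preimage of $H$ in $\G$. It is the identity on $V$ and induces the identity of $H$, so it is an isomorphism.

Finally $L$ acts trivially on $V$. By Lemma \ref{lem-split}, its preimage is $L'\times V$, where $L'$ is the derived subgroup of this preimage. So $L'$ is normal in $\G$ and maps isomorphically onto $L$. It contains the perfect group $A[1]'$. Therefore $\G=L'\rtimes U_c$, and $(\G,\bar q')\cong(G_c,\bar q)$.
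\end{proof}

\section{Homogeneity and prime models}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $G=G_{\mathbf 0}$. It is finitely generated, has $R$ as a retract, and has solvable word problem by Lemma \ref{lem-wp}.

$(i)$ The group $G$ satisfies $\exists\bar x\,\chi(\bar x)$. By Theorem \ref{thm2}(4), a finitely generated model of this sentence is isomorphic to some $G_c$. By Theorem \ref{thm2}(1), $c$ is eventually constant. By Theorem \ref{thm2}(2), $G_c$ is isomorphic to one of $G_{\mathbf 0},G_{\mathbf 1},G_{\mathbf 2}$, and these three groups are isomorphic. So $G$ is QFA.

$(ii)$ Let $\Psi:G_{\mathbf 1}\to G$ be an isomorphism. By Theorem \ref{thm2}(3), the tuples $\bar p$ and $\Psi(\bar p)$ have the same type in $G$. An automorphism of $G$ sending one to the other would give $(G_{\mathbf 1},\bar p)\cong(G_{\mathbf 0},\bar p)$, contrary to Theorem \ref{thm2}(2).

$(iii)$ Suppose that $Th(G)$ has a prime model, which we view as an elementary subgroup of $G$. It contains a tuple $\bar q'$ satisfying $\chi$. By Proposition \ref{prop-prime}, the type of $\bar q'$ is isolated modulo $Th(G)$ by a formula $\psi$. We have $(G,\bar q')\cong(G_c,\bar q)$ for some $c$. By Proposition \ref{prop-key}, there is $c'\neq c$ such that $G_{c'}\models\psi(\bar q)$. Now $G_{c'}$ is a model of $Th(G)$ by Theorem \ref{thm2}(3). So $\bar q$ has the same type in $G_c$ and in $G_{c'}$, which contradicts Lemma \ref{lem-read}.
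\end{proof}

For Theorem \ref{thm3} we first show that the type of a generating tuple is always isolated among the types of generating tuples.

\begin{lem}\label{lem-baire}
Let $G$ be a first-order rigid group with a finite generating tuple $\bar a$. There is a formula $\psi(\bar x)$ satisfied by $\bar a$ such that every generating tuple of $G$ which satisfies $\psi$ lies in the orbit of $\bar a$ under $Aut(G)$.
\end{lem}

\begin{proof}
In the compact metrizable space of complete types of $Th(G)$ in the variables $\bar x$, let $\mathcal S$ be the set of types of generating tuples of $G$. We claim that a type $r$ lies in $\mathcal S$ if and only if, for each formula $\eta(\bar x,y)$,
$$\exists y\,\eta(\bar x,y)\in r\quad\Longrightarrow\quad\eta(\bar x,f(\bar x))\in r\ \text{ for some word }f.$$
The condition is clearly necessary. If it holds, a realization of $r$ generates an elementary subgroup of the ambient model, by the Tarski--Vaught test. This subgroup is isomorphic to $G$ by first-order rigidity, so $r\in\mathcal S$.

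For each $\eta$ the condition is open, so $\mathcal S$ is a $G_\delta$ set. It is countable and nonempty, and so it has an isolated point by Baire's theorem. Let $\bar a'$ be a generating tuple whose type is isolated in $\mathcal S$, by a formula $\psi'$. Two generating tuples with the same type satisfy the same relations and hence lie in the same orbit. So $\psi'$ has the required property for $\bar a'$.

Choose tuples of words with $\bar a'=\bar f(\bar a)$ and $\bar a=\bar g(\bar a')$, and let $\psi(\bar x)$ be
$$\psi'(\bar f(\bar x))\wedge\bar x=\bar g(\bar f(\bar x)).$$
If a generating tuple $\bar b$ satisfies $\psi$, then $\bar f(\bar b)$ generates $G$ and satisfies $\psi'$. So $\bar f(\bar b)=\alpha(\bar a')$ for some automorphism $\alpha$, and $\bar b=\alpha(\bar a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
$(1)$ Let $\psi$ be given by Lemma \ref{lem-baire} and write $\bar b=\bar f(\bar a)$. The formula $\exists\bar y\,(\psi(\bar y)\wedge\bar x=\bar f(\bar y))$ holds of $\bar b$, and hence of $\bar a$. So $\bar a=\bar f(\bar a')$ for a tuple $\bar a'$ satisfying $\psi$. Then $\bar a'$ generates $G$, and thus $\bar a'=\alpha(\bar a)$ for some automorphism $\alpha$. It follows that $\alpha(\bar b)=\bar f(\bar a')=\bar a$.

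$(2)$ If $G$ is prime, the orbit of a generating tuple is definable by Proposition \ref{prop-prime}. Conversely, suppose that $\eta$ defines a nonempty set of generating tuples. Take $\bar a$ in this set and $\psi$ as in Lemma \ref{lem-baire}. Then $\eta\wedge\psi$ defines the orbit of $\bar a$. Any other orbit is the image of this one under a tuple of words, so it is definable. Hence $G$ is prime.
\end{proof}

\section{Remarks}

$(1)$ Naming a finite tuple in a QFA group can destroy even first-order rigidity. Indeed, $\bar p=\bar f(\bar q)$ for a tuple of words $\bar f$ which does not depend on $c$. By Theorem \ref{thm2}, the sentence $\exists\bar x\,(\chi(\bar x)\wedge\bar p=\bar f(\bar x))$, in the language with constants for $\bar p$, has exactly three finitely generated models up to isomorphism. They are $(G_{\mathbf 0},\bar p)$, $(G_{\mathbf 1},\bar p)$ and $(G_{\mathbf 2},\bar p)$, and they are elementarily equivalent.

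\smallskip
$(2)$ The group $G$ of Theorem \ref{thm1} has a definable elementary abelian normal subgroup $V$ such that $G/V$ is bi-interpretable with arithmetic. Nevertheless, by Theorem \ref{thm3}(2), every formula satisfied by a generating tuple of $G$ is also satisfied by a tuple which generates a proper subgroup.

\smallskip
$(3)$ The construction uses infinitely many relations, and the groups $G_c$ contain nonabelian free subgroups. We do not know whether a QFA group which is finitely presented, or solvable, must be prime.

\end{document}
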